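\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}

\newtheorem{thmi}{Theorem}
\newtheorem{cori}[thmi]{Corollary}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cX}{\mathcal X}
\newcommand{\cP}{\mathcal P}
\newcommand{\cA}{\mathcal A}
\newcommand{\fH}{\mathfrak H}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\IC}{IC}
\DeclareMathOperator{\codim}{codim}

\title[Aspherical K\"ahler manifolds]{Aspherical K\"ahler manifolds: smooth limits and deformations in the large}
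\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be an aspherical compact K\"ahler manifold, of any dimension, with semiample canonical bundle and Kodaira dimension at most $6$. We prove that every complex manifold deformation equivalent to $X$ is K\"ahler. This extends Catanese's theorem on complex tori, and it fails without asphericity from dimension $4$ on. In higher Kodaira dimension we describe the only way in which a smooth limit could fail to be K\"ahler.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Small deformations of a compact K\"ahler manifold are K\"ahler by the stability theorem of Kodaira and Spencer, but Hironaka's example \cite{Hir} shows that smooth limits need not be. It is therefore natural to ask for which K\"ahler manifolds the property survives every deformation. Here a \emph{family} is a proper holomorphic submersion $\cX\to\Delta$ onto a disc, with connected fibres $X_t$. A \emph{deformation in the large} of $X$ is a manifold joined to $X$ by a finite chain of families. Catanese \cite{Cat} gave a positive answer for complex tori, solving a problem of Kodaira and Spencer, and for products of a torus with a curve of genus at least $2$.

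Yau asked the same question for K\"ahler--Einstein manifolds of nonpositive scalar curvature (see \cite{Li3}). M.-L.~Li has recently found counterexamples in every dimension $n\ge4$, both with ample canonical bundle \cite{Li1} and with $c_1=0$ \cite{Li3}. When $c_1=0$ the limits are at least bimeromorphic to K\"ahler manifolds \cite{Li2,LS}, as Demailly and P\u aun expect in general \cite{DP}.

Catanese's examples are \emph{aspherical}, that is, their universal covers are contractible. We show that this topological property gives a positive answer for a much larger class.

\begin{thmi}\label{t1}
Let $X$ be an aspherical compact K\"ahler manifold with $K_X$ semiample and $\kappa(X)\le6$. Then every deformation in the large of $X$ is K\"ahler, with semiample canonical bundle and the same Kodaira dimension.
\end{thmi}

The dimension of $X$ is arbitrary, $X$ need not be projective, and its fundamental group need not be linear. Catanese's examples have $\kappa=0$ and $\kappa=1$. The canonical bundle of an aspherical compact K\"ahler manifold is always nef \cite{CH,Ou}. The abundance theorem announced in \cite{OAI}, which we do not use, would thus reduce the assumptions on $K_X$ to the condition $c_1(X)^7=0$ in real cohomology. For Yau's question we obtain:

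\begin{cori}\label{c2}
Every deformation in the large of an aspherical canonically polarized manifold of dimension at most $6$ is projective and canonically polarized.
\end{cori}

It would not suffice to show that a limit is bimeromorphic to a K\"ahler manifold. The remaining obstruction comes from rational curves \cite{HLX}. Asphericity only says that these curves are homologous to zero, which is not contradictory on a manifold not yet known to be K\"ahler. We control them by the following result, valid in every Kodaira dimension.

\begin{thmi}\label{t3}
Let $\cX\to\Delta$ be a family and let $\Omega\subset\Delta$ be a connected open set with $0\in\overline\Omega$. Suppose that for $t\in\Omega$ the fibre $X_t$ is aspherical and K\"ahler, with semiample canonical bundle and Kodaira dimension $\kappa$.

If $X_0$ is not K\"ahler, a finite \'etale cover of $X_0$ has a crepant bimeromorphic morphism $\mu$, not an isomorphism, onto a normal space $V$, with the following properties. Let $S$ be any irreducible component of the locus over which $\mu$ is not an isomorphism, and let $F$ be the fibre over a general point of $S$. Then:
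\begin{enumerate}
\item $2\dim F<\codim_VS\le\kappa$;
\item every irreducible component of $F$ is covered by rational curves, has dimension at least $3$, and has non-projective normalization.
\end{enumerate}
In particular $\kappa\ge7$.
\end{thmi}

The proof has two parts. The general Iitaka fibres of $X_t$ are covered by tori, as in the work of Koll\'ar \cite{Ko93} and Nakayama \cite{Nak99}. We do not follow this fibration to the limit. We replace it by a map whose \emph{target} is a family of tori and whose \emph{fibres} are of general type. The exchange between these two kinds of fibration appears, in the opposite direction, in \cite{CCE}. Our map is an Albanese map with coefficients in a variation of Hodge structure, and it passes to the limit by a twisted form of Catanese's argument with holomorphic $1$-forms.

The morphism $\mu$ is then the map to the relative canonical model. Asphericity and the decomposition theorem force its fibres to be small. Deforming rational curves in the total space $\cX$, as in Wi\'sniewski's work \cite{Wis}, forces them to be large.

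Section~\ref{s2} constructs the twisted Albanese map and studies its limits. Section~\ref{s3} deals with relative canonical models of aspherical manifolds and their rational curves. Section~\ref{s4} describes the Iitaka fibration of the K\"ahler fibres. The statements above are proved in Section~\ref{s5}.

\medskip
\noindent\textbf{Remark.} We do not know whether Theorem~\ref{t1} holds for $\kappa\ge7$. The restriction comes only from Lemma~\ref{short}, which needs a cohomology class that is positive on all curves. Such a class need not exist on a Moishezon space of dimension at least $3$.

\section{Twisted Albanese maps}\label{s2}

In this section $M$ is a compact connected smooth manifold with fundamental group $\Gamma$ and universal cover $\widetilde M$. We fix a lattice $\Lambda\simeq\ZZ^{2g}$, possibly zero, and a representation $\rho:\Gamma\to\GL(\Lambda)$ with torsion-free image. We write $W$ both for $\Lambda\otimes\RR$ and for the associated flat bundle, whose connection is $D$. We set $H=H^1(M,W)$.

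\subsection{Pluriharmonic forms}

Let $X=(M,J)$ be a complex structure on $M$.

\begin{defi}
A \emph{polarized structure} on $W$ is a pair $(Q,I)$, where $Q$ is a flat real symplectic form and $I$ is a smooth complex structure on the bundle $W$. We require that $Q(\cdot,I\cdot)$ be a Euclidean metric, and that the $(-i)$-eigenbundle $W^{0,1}$ be a holomorphic subbundle of $W_\CC$.
\end{defi}

This is a real polarized variation of Hodge structure of the type carried by the first homology of a family of tori. Equivalently, $I$ is an equivariant holomorphic map from $\widetilde M$ to the Siegel space $\fH$ of $Q$. We realize $\fH$ as a bounded convex domain.

Write $D=\nabla+\Psi$, where $\nabla$ commutes with $I$ and $\Psi$ anticommutes with $I$. Then $\nabla$ is metric, $\Psi$ is symmetric, and holomorphy means $\Psi(Jv)=I\Psi(v)$. On $W$-valued real $1$-forms consider the involution $\tau\alpha=-I\,\alpha\circ J$, and put
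\[
\cP=\{\alpha:\ D\alpha=D\tau\alpha=0\}.
\]

\begin{lem}\label{max}
The map $\cP\to H$ is injective. It is bijective if $X$ is K\"ahler.
\end{lem}

\begin{proof}
Suppose that $Du\in\cP$, and restrict to a holomorphic disc with coordinate $x+iy$. Since $I^{-1}DI=\nabla-\Psi$, the equation $D\tau Du=0$ becomes
\[
(\nabla_x-\Psi_x)(\nabla_x+\Psi_x)u+(\nabla_y-\Psi_y)(\nabla_y+\Psi_y)u=0 .
\]
Flatness gives $d^\nabla\Psi=0$. Hence $d^\nabla(\Psi\circ J)=I\,d^\nabla\Psi=0$, that is, $\nabla_x\Psi_x+\nabla_y\Psi_y=0$. We obtain $(\nabla_x^2+\nabla_y^2)u=(\Psi_x^2+\Psi_y^2)u$, and therefore
\[
\tfrac12(\partial_x^2+\partial_y^2)|u|^2=|\nabla u|^2+|\Psi u|^2 .
\]
So $|u|^2$ is plurisubharmonic on the compact manifold $X$. It is constant, and the formula gives $Du=0$.

If $X$ is K\"ahler, the Laplacian of $D$ preserves the total Hodge type, by Deligne's K\"ahler identities \cite[\S2]{Zuc}. It therefore commutes with $\tau$, and every harmonic $1$-form lies in $\cP$.
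\end{proof}

\subsection{Construction of the map}

Assume that $\cP\to H$ is bijective, and let $\alpha_c\in\cP$ represent $c\in H$. Put $N=\Hom(H,W)$. It contains the lattice $N_\ZZ=\Hom(H^1(M,\Lambda),\Lambda)$. The closed $N$-valued form $v\mapsto(c\mapsto\alpha_c(v))$ has an integral cohomology class, independent of $J$, $Q$ and $I$.

Fix an integral cocycle in this class. It defines a homomorphism $\hat\rho:\Gamma\to N_\ZZ\rtimes\GL(\Lambda)$, and the form has a $\hat\rho$-equivariant primitive $\sigma:\widetilde M\to N$. As $\rho(\Gamma)$ is discrete and torsion-free, $\hat\rho(\Gamma)$ acts freely and properly discontinuously on $\fH\times N$. The pair $(I,\sigma)$ induces the \emph{twisted Albanese map}
\[
\Phi:X\longrightarrow\cA=\hat\rho(\Gamma)\backslash(\fH\times N).
\]

We give $\cA$ a complex structure for which $\Phi$ is holomorphic. Decompose $H=\cP_+\oplus\cP_-$ into the eigenspaces of $\tau$, and decompose $N$ accordingly.

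If $\alpha\in\cP_+$, then $\alpha^{0,1}$ takes values in $W^{0,1}$. A primitive of $\alpha$ is thus a holomorphic section of $W_\CC/W^{0,1}$. We identify $\fH\times\Hom(\cP_+,W)$ with a direct sum of copies of the holomorphic bundle $W_\CC/W^{0,1}$ over $\fH$.

If $\beta\in\cP_-$, then $\beta^{1,0}$ takes values in $W^{0,1}$. The $(1,1)$-part of $D\beta$ is the sum of $\bar\partial\beta^{1,0}$, which takes values in $W^{0,1}$, and of its conjugate. Both must vanish, so $\beta^{1,0}$ is closed and holomorphic. The map $\beta\mapsto\beta^{1,0}$ therefore identifies $\cP_-$ with the complex vector space of closed holomorphic $1$-forms with values in $W^{0,1}$. Taking twice the real part identifies $\Hom_\CC(\cP_-,W_\CC)$ with $\Hom(\cP_-,W)$. For this constant complex structure, the corresponding component of $\sigma$ is holomorphic.

The group $\hat\rho(\Gamma)$ preserves the resulting complex structure on $\fH\times N$. The manifold $\cA$ need not be K\"ahler, and the following form will be our substitute for a K\"ahler metric on it. Choose real bases $(\alpha_k)$ of $\cP_+$ and $(\beta_l)$ of $\cP_-$, and set
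\begin{equation}\label{theta}
\theta(v,w)=\tr\big(I\Psi(v)\Psi(w)\big)+\sum_kQ(\alpha_kv,\alpha_kw)-\sum_lQ(\beta_lv,\beta_lw).
\end{equation}
The first term is a fixed multiple of the first Chern form of $(W,I,\nabla)$, whose curvature is $-\Psi\wedge\Psi$. Thus $\theta$ is a closed $(1,1)$-form on $X$. It satisfies
\[
\theta(v,Jv)=|\Psi(v)|^2+\sum_k|\alpha_kv|^2+\sum_l|\beta_lv|^2 ,
\]
so it is semipositive and its kernel is exactly $\ker d\Phi$.

\begin{lem}\label{kahler}
If $K_X$ is $\Phi$-ample, then $X$ is K\"ahler.
\end{lem}

\begin{proof}
Over small open subsets of $\cA$, the bundle $K_X$ has metrics of positive curvature. Glue their weights by a partition of unity on $\cA$. The resulting curvature form $\gamma$ is positive on $\ker d\Phi$, because the derivatives of the partition of unity vanish there. By compactness of the unit tangent bundle, $\gamma+C\theta$ is positive for large $C$.
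\end{proof}

\subsection{Passage to the limit}

Trivialize a family smoothly, with fibre $M$. Let $t_j\to0$ and write $X_j=X_{t_j}$. The fibres $X_j$ have local holomorphic coordinates converging smoothly to those of $X_0$, so Montel's theorem applies as $j$ varies.

\begin{prop}\label{limit}
Suppose that each $X_j$ is K\"ahler and carries a polarized structure on $W$. After passing to a subsequence, these structures can be chosen to converge smoothly to a polarized structure on $X_0$. For the latter, $\cP\to H$ is bijective, and the primitives can be chosen so that $(I_j,\sigma_j)\to(I,\sigma)$ smoothly on compact sets.
\end{prop}

\begin{proof}
Fix $x_0\in\widetilde M$. Choose $a_j\in\GL(W)$ taking $(Q_j,I_j(x_0))$ to a fixed pair. The maps $a_jI_ja_j^{-1}$ take values in a fixed Siegel space and agree at $x_0$. A subsequence converges to a holomorphic map, which stays in the open domain by convexity. For each $\gamma\in\Gamma$, the symplectic transformations $a_j\rho(\gamma)a_j^{-1}$ therefore move the base point a bounded distance. We may assume that the representations $a_j\rho a_j^{-1}$ converge.

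The representation $W$ is semisimple, because it underlies a polarized variation on a compact K\"ahler manifold \cite{Sim}. Its orbit under $\GL(W)$ is thus closed, and is homeomorphic to the quotient of $\GL(W)$ by the centralizer of $\rho$. Hence $a_j=b_jz_j$, where $b_j$ converges and $z_j$ centralizes $\rho$. Replace $(Q_j,I_j)$ by its image under $z_j$. These structures converge to a polarized structure $(Q,I)$ on $X_0$.

The operators $\alpha\mapsto(D\alpha,D\tau_j\alpha)$ converge smoothly, and their limit has injective symbol. Indeed, if $\xi\ne0$ and $\xi\wedge\alpha=0$, then $\alpha=\xi\otimes w$, and $\xi\wedge\tau\alpha=0$ forces $w=0$. We therefore have uniform elliptic estimates.

Fix $c\in H$, with representatives $\alpha_{j,c}$ on $X_j$. If their $L^2$ norms were unbounded, normalizing would produce a nonzero exact element of $\cP$ on $X_0$, contrary to Lemma~\ref{max}. So a subsequence converges to an element of $\cP$ in the class $c$.

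Finally, the primitives vanishing at $x_0$ converge. Their cocycles differ from the fixed one by convergent coboundaries, which we remove by adding convergent constants.
\end{proof}

From now on a \emph{general fibre} of a map means a connected component of the fibre over a general point of its image. It is a manifold $G$ with trivial normal bundle, so $K_G=K_X|_G$. We say that $G$ is of general type if $K_G$ is big. This includes the case where $G$ is a point.

\begin{prop}\label{gt}
In the situation of Proposition~\ref{limit}, suppose that $K_{X_j}$ is $\Phi_j$-ample for every $j$. Then the general fibres of $\Phi:X_0\to\cA$ are of general type.
\end{prop}

\begin{proof}
We may assume that all the $\Phi_j$ have the same generic complex rank $r$. Then $\Phi$ has rank at most $r$. Fix a large $j$. Since $X_j$ is K\"ahler and $\theta_j$ is semipositive of generic rank $r$, we have $[\theta_j]^r\ne0$.

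In the formula \eqref{theta} for $\theta_j$, replace $I_j$, $\Psi_j$ and $\alpha_{j,c}$ by $I$, $\Psi$ and $\alpha_c$, and keep $Q_j$. The cohomology class does not change, since $Q_j$ is flat and $(W,I_j)\simeq(W,I)$ as complex bundles. The new form has $\ker d\Phi$ in its kernel, and its $r$-th power is not zero. Hence $\Phi$ has generic rank exactly $r$.

Let $G$ be a component of a fibre over a smooth point of $\Phi(X_0)$, along which $\Phi$ has rank $r$. Since $\Phi$ is constant on $G$, we have $\hat\rho(\pi_1G)=1$. Thus $(I,\sigma)$ and all the $(I_j,\sigma_j)$ are single-valued maps from a tubular neighbourhood of $G$ to $\End(W)\times N$.

Choose a linear map $\ell$ from this space to $\RR^{2r}$ such that $\ell\circ(I,\sigma)$ is a submersion near $G$, having $G$ as a level set. For large $j$, the corresponding level set $G_j$ of $\ell\circ(I_j,\sigma_j)$ is a compact submanifold, and $G_j\to G$ smoothly. As $\Phi_j$ has real rank at most $2r$, it has rank exactly $2r$ near $G_j$ and is constant on $G_j$. So $G_j$ is a complex submanifold of $X_j$ with trivial normal bundle, and $K_{G_j}$ is ample.

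Let $m\ge2$. Upper semicontinuity, Kodaira vanishing and Riemann--Roch give, for large $j$,
\[
h^0(G,mK_G)\ge h^0(G_j,mK_{G_j})=\chi(G_j,mK_{G_j})=\chi(G,mK_G).
\]
The last term is a polynomial in $m$ of degree $\dim G$ with positive leading coefficient. Hence $K_G$ is big.
\end{proof}

\section{Relative canonical models of aspherical manifolds}\label{s3}

In this section $X$ is an aspherical compact complex manifold of dimension $n$, not assumed K\"ahler. We suppose given a holomorphic map $\Phi:X\to\cA$ whose general fibres are of general type. Asphericity will be used in the following form: every map from a simply connected manifold to $X$ is null-homotopic.

\subsection{The crepant contraction}

We need three results of bimeromorphic geometry, all valid for complex spaces.
\begin{enumerate}
\item[(a)] The relative canonical algebra of a projective morphism with smooth source is locally finitely generated \cite{Fu22,DHP}.
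\item[(b)] A resolution of a space with canonical singularities induces an isomorphism of fundamental groups \cite{Tak}.
\item[(c)] The fibres of a projective resolution of a space with canonical singularities are rationally chain connected \cite{HM,Fu26}.
\end{enumerate}

\begin{prop}\label{model}
The map $\Phi$ factors through a bimeromorphic morphism $\mu:X\to V$, where $V$ is normal with canonical singularities, $K_V$ is ample over $\cA$, and $K_X\sim_\QQ\mu^*K_V$. The inclusion of each fibre of $\mu$ in $X$ is null-homotopic, and each positive-dimensional fibre is covered by rational curves.
\end{prop}

\begin{proof}
Let $X\to Z$ be the Stein factorization of $\Phi$. Since $K_X$ is big over $Z$, there is a modification $p:X'\to X$ with $X'$ smooth and projective over $Z$. By (a), the relative canonical model $V$ exists. After blowing up further we may assume that $q:X'\to V$ is a projective morphism. Write
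\[
K_{X'}=p^*K_X+E_X\sim_\QQ q^*K_V+E_V .
\]
The divisor $E_V$ is effective and $q$-exceptional. For sufficiently divisible $m$, the divisor $mE_V$ is the relative fixed part of $mK_{X'}$. Hence $E_X\le E_V$, and $E_V-E_X$ is $q$-exceptional.

Let $B\subset V$ be a small contractible neighbourhood of a point. By (b), $q^{-1}(B)$ is simply connected, so its map to $X$ is null-homotopic. Thus $p^*K_X$ has degree zero on every curve contracted by $q$, and so does $E_V-E_X$. The negativity lemma gives $E_V=E_X$.

It follows that $p^*K_X\sim_\QQ q^*K_V$. So $K_X$ is semiample over $Z$, and it defines the morphism $\mu$, with $q=\mu\circ p$. The last two assertions follow from (b) applied to $\mu^{-1}(B)\to B$, and from (c) applied to $q$.
\end{proof}

\begin{cor}\label{ample}
If $X$ is K\"ahler, then $K_X$ is $\Phi$-ample.
\end{cor}

\begin{proof}
In a compact K\"ahler manifold, the inclusion of a positive-dimensional subvariety is never null-homotopic. So $\mu$ is finite, hence an isomorphism.
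\end{proof}

\subsection{Smallness}

For an irreducible subvariety $S\subset V$, let $d(S)$ be the dimension of the fibre of $\mu$ over a general point of $S$.

\begin{prop}\label{small}
If $d(S)\ge1$, then $\dim S+2d(S)<n$.
\end{prop}

\begin{proof}
The complex $R\mu_*\QQ_X[n]$ is a direct summand of $Rq_*\QQ_{X'}[n]$. By Saito's decomposition theorem for the projective morphism $q$ \cite{Sai}, it is a direct sum of shifted intersection complexes $\IC_{S'}(L)[-k]$.

Let $\delta$ be the maximum of $\dim S+2d(S)-n$ over all $S$ with $d(S)\ge1$, and suppose that $\delta\ge0$. At a general point of $S'$, the summand $\IC_{S'}(L)[-k]$ has a nonzero stalk in degree $k-\dim S'$. The stalk of $R\mu_*\QQ_X[n]$ there vanishes above degree $2d(S')-n$. Hence $k\le\delta$ for every summand.

Choose $S$ realizing $\delta$, and put $d=d(S)$. At a general point of $S$, a summand whose support strictly contains $S$ has stalks only in degrees less than $k-\dim S$. Moreover $k-\dim S\le\delta-\dim S=2d-n$. So these summands do not contribute in degree $2d-n$. It follows that $\IC_S(L)[-\delta]$ is a direct summand, where $L$ is the restriction of $R^{2d}\mu_*\QQ$ to a dense Zariski open subset $S^\circ\subset S$.

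The monodromy of $L$ permutes the basis dual to the $d$-dimensional components of a fibre, so $L$ has a nonzero invariant section. Now
\[
H^0(S^\circ,L)=\mathbb H^{-\dim S}(S,\IC_S(L))\subset H^{2d}(X,\QQ).
\]
We obtain a class on $X$ whose restriction to a fibre of $\mu$ is nonzero. This contradicts Proposition~\ref{model}.
\end{proof}

\subsection{Rational curves}

\begin{lem}\label{short}
Let $E$ be a normal irreducible compact Moishezon space of dimension $e\ge1$, which is projective or has $e\le2$. Let $B\subset E$ be a closed analytic subset that does not contain all the rational curves of $E$. Then there is a nonconstant $u:\PP^1\to E$, with image not contained in $B$, such that
\[
\dim_u\Hom(\PP^1,E)\le2e+1 .
\]
\end{lem}

\begin{proof}
There is a class $h\in H^2(E,\QQ)$ that is positive on every curve. This is clear if $E$ is projective. If $E$ is a surface we use Mumford's construction \cite{Mum}. Take a projective resolution and an ample divisor $A$ on it. Add to $A$ the effective exceptional $\QQ$-divisor that makes the sum orthogonal to all exceptional curves. The resulting class descends to $H^2(E,\QQ)$, and it is positive on every other curve.

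Choose $u$ birational onto its image, of minimal $h$-degree among the rational curves not contained in $B$. We may assume that $x=u(0)$ and $x'=u(\infty)$ are distinct and lie outside $B$.

If $\dim_u\Hom(\PP^1,E)\ge2e+2$, the deformations of $u$ keeping these two values form a space of dimension at least $2$. The image curve then moves while passing through $x$ and $x'$. By bend and break \cite[II.5]{Ko96}, it degenerates to a reducible or non-reduced cycle of rational curves through $x$. (The proof takes place on a resolution of the surface swept out by the curves, and it applies to Moishezon spaces.) A component through $x$ has smaller degree and is not contained in $B$, a contradiction.
\end{proof}

Let $\Sigma\subset V$ be the set of points with positive-dimensional fibre. Since $V$ is normal, $\mu$ is an isomorphism over $V\setminus\Sigma$.

\begin{prop}\label{large}
Suppose that $X=X_0$ is the central fibre of a family $\cX\to\Delta$ with K\"ahler fibres arbitrarily close to $0$. Let $F$ be the fibre of $\mu$ over a general point $y$ of an irreducible component $S$ of $\Sigma$. Then every irreducible component of $F$ has dimension at least $3$ and non-projective normalization.
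\end{prop}

\begin{proof}
Let $u:\PP^1\to F$ be any nonconstant map. It is null-homotopic in $\cX$, so
\[
\dim_u\Hom(\PP^1,\cX)\ge\chi(\PP^1,u^*T_\cX)=n+1 .
\]
The coordinate of $\Delta$ defines a holomorphic function on this space of maps. If it were nonconstant on an irreducible germ at $u$, it would be open there, and all fibres near $X_0$ would contain a rational curve. An aspherical K\"ahler manifold contains none. So all small deformations of $u$ lie in $X_0$.

They also lie over a Stein neighbourhood of $y$. They are therefore contracted by $\mu$, necessarily to points of $S$. With Proposition~\ref{small} we get
\begin{equation}\label{many}
\dim_u\Hom(\PP^1,F)\ge n+1-\dim S>2\dim F+1 .
\end{equation}

Let $E$ be the normalization of a component $F_1$ of $F$. Since $F$ is connected, $\dim E\ge1$. Let $B\subset E$ be the preimage of the singular locus of the reduced space $F$. Suppose that $E$ is projective or that $\dim E\le2$. By Proposition~\ref{model}, Lemma~\ref{short} applies and provides a rational curve on $E$. Let $u$ be the induced map to $F$.

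All small deformations of $u$ in $F$ lie in $F_1$ and meet the smooth locus of $F$. After normalizing their parameter space, they lift to $E$. Hence $\dim_u\Hom(\PP^1,F)\le2\dim E+1$, which contradicts \eqref{many}.
\end{proof}

\section{Iitaka fibrations of aspherical K\"ahler manifolds}\label{s4}

We call a compact complex manifold \emph{good} if it is aspherical and K\"ahler with semiample canonical bundle. Finite \'etale covers of good manifolds are good. In this section we attach to a good manifold the lattice to which Section~\ref{s2} will be applied.

\subsection{The lattice of the fibres}

Let $X$ be good of dimension $n$, with Iitaka fibration $f:X\to Y$. Put $\Gamma=\pi_1(X)$ and $g=n-\kappa(X)$. Let $X^\circ$ be the preimage of a dense Zariski open subset of the smooth locus of $Y$ over which $f$ is smooth.

A fibre $P$ of $f$ in $X^\circ$ has torsion canonical bundle. By the Beauville--Bogomolov theorem \cite{Bea}, it is finitely covered by the product of a torus and a simply connected manifold. The second factor is a point, since $X$ is aspherical and K\"ahler. Thus $P$ is the quotient of a torus $T$ by a finite group that acts freely and contains no nontrivial translation. We put $\Lambda=\pi_1(T)\simeq\ZZ^{2g}$.

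\begin{lem}\label{lattice}
\begin{enumerate}
\item The group $\Lambda$ embeds in $\Gamma$ as a normal subgroup.
\item Let $\rho:\Gamma\to\GL(\Lambda)$ be the action by conjugation. On the finite \'etale cover defined by the kernel of $\rho$ modulo $3$, the general Iitaka fibres are tori with fundamental group $\Lambda$, and $\rho$ has torsion-free image.
\item In a family, the set of good fibres is open. On this set, $\kappa$ and the subgroup $\Lambda\subset\Gamma$ are locally constant.
\end{enumerate}
\end{lem}

\begin{proof}
(1) A K\"ahler class $\omega$ of $X$ lies in $H^2(X,\RR)=H^2(\Gamma,\RR)$. Its pullback to $T$ is a nondegenerate alternating form on $\Lambda$, and it factors through the image of $\Lambda$ in $\Gamma$. So $\Lambda$ injects. The group $\pi_1(P)$ is torsion-free and contains $\Lambda$ with finite index, so it injects too. Its image is normal because $\pi_1(X^\circ)\to\Gamma$ is onto. Finally, $\Lambda$ is characteristic in $\pi_1(P)$ by Bieberbach's theorem.

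(2) The congruence subgroup of level $3$ is torsion-free, and the finite group $\pi_1(P)/\Lambda$ acts faithfully on $\Lambda$. So the kernel of $\rho$ modulo $3$ meets $\pi_1(P)$ exactly in $\Lambda$.

(3) Let $X_t$ be good, and choose $m$ with $|mK_{X_t}|$ free. Levine's theorem \cite{Lev} says that $h^0(mK)$ is constant near a K\"ahler fibre whose general $m$-canonical divisor is smooth. The sections therefore extend, and over a smaller disc they define a morphism $\varphi:\cX\to\PP^k\times\Delta$. The nearby fibres are K\"ahler, hence good.

On a good manifold, $\kappa$ is the largest integer with $c_1^\kappa\ne0$ in real cohomology. It is thus locally constant. So $\varphi$ has constant rank $\kappa+1$ near a general Iitaka fibre of $X_t$. This fibre therefore deforms smoothly to general Iitaka fibres of the nearby members, and $\Lambda$ is locally constant.
\end{proof}

\subsection{The twisted Albanese map}

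We replace $X$ by the cover of Lemma~\ref{lattice}(2), and use the notation of Section~\ref{s2} for $\Lambda$ and $\rho$. A class $c\in H=H^1(\Gamma,W)$ restricts to a homomorphism $\Lambda\to W$, whose linear extension we call $\bar c\in\End(W)$. Define
\[
\iota:W\to N,\qquad\iota(w)(c)=\bar c(w).
\]
This map depends only on $\Lambda\subset\Gamma$.

\begin{lem}\label{iota}
The local system $W$ has a polarized structure on $X$, and $\iota$ is injective.
\end{lem}

\begin{proof}
On $X^\circ$, the bundle $W$ is the first homology of the fibres of $f$. Their complex structures, together with a K\"ahler class $\omega$, define a polarized structure there. Its period map is bounded. By Riemann's theorem it extends to $\widetilde X$, and by convexity the extension takes values in $\fH$.

It remains to find $c$ with $\bar c=\mathrm{id}$. We use Blanchard's argument in the Hochschild--Serre spectral sequence
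\[
E_2^{p,q}=H^p\big(\Gamma/\Lambda,\,H^q(\Lambda,\RR)\otimes W\big)\ \Longrightarrow\ H^{p+q}(\Gamma,W).
\]
The identity of $W$ is an element $x\in E_2^{0,1}$. The restriction of $\omega$ to $\Lambda$ is a permanent cycle, and $\omega^gx\in E_2^{0,2g+1}=0$. Hence $\omega^gd_2x=0$. Multiplication by $\omega^g$ is an isomorphism $E_2^{2,0}\to E_2^{2,2g}$. So $d_2x=0$, and $x$ lifts to $H$.
\end{proof}

We identify holomorphic vector fields with their underlying real vector fields.

\begin{prop}\label{fields}
Take any polarized structure on $W$, and let $\Phi$ be its twisted Albanese map.
\begin{enumerate}
\item The bundle $K_X$ is $\Phi$-ample.
\item There is a $\Gamma$-equivariant $\RR$-linear map $\xi$ from $W$ to the holomorphic vector fields on $\widetilde X$ such that
\begin{equation}\label{xi}
dI(\xi(w))=0,\qquad d\sigma(\xi(w))=\iota(w).
\end{equation}
\end{enumerate}
\end{prop}

\begin{proof}
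Over $X^\circ$, the fibres of $f$ lift to affine spaces under $W$ in $\widetilde X$. Let $\xi(w)$ be the field of translations by $w$. It is holomorphic, because flat sections of the first homology give holomorphic sections of the vertical tangent bundle of a family of tori.

On a fibre $T$ the local system $W$ is trivial, and $I$ is constant by the maximum principle. For $c\in H$, both $\alpha_c|_T$ and $\alpha_c|_T\circ J$ are closed. So $\alpha_c|_T$ is translation invariant, with periods $\bar c$. This proves \eqref{xi} over $X^\circ$.

By Lemma~\ref{iota}, $d\Phi$ is then injective on $\ker df$ over $X^\circ$. So $f$ is generically finite on a general fibre $G$ of $\Phi$, and $K_G=K_X|_G$ is big. Corollary~\ref{ample} gives (1).

Since $K_X$ is torsion on the fibres of $f$, it follows that $(\Phi,f)$ is finite. Let $x_0\in\widetilde X$. Choose a small coordinate ball $B$ centred at $x_0$ such that the image of $\partial B$ under $(\Phi,f)$ avoids the image of $x_0$. For $x$ near $x_0$ and lying over $X^\circ$, consider the complex integral curve of $\xi(w)$ through $x$. It is an affine line in the lifted fibre, so its image under $(\Phi,f)$ has speed bounded independently of $x$.

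The curve therefore stays in $B$ on a disc of fixed radius. By Cauchy's estimate, $\xi(w)$ is bounded near $x_0$. It extends holomorphically to $\widetilde X$, and \eqref{xi} holds by continuity.
\end{proof}

\section{Deformations in the large}\label{s5}

We now combine the three preceding sections.

\subsection{Smooth limits}

\begin{proof}[Proof of Theorem~\ref{t3}]
By Lemma~\ref{lattice}(3), the subgroup $\Lambda\subset\Gamma=\pi_1(\cX)$ is the same for all $t\in\Omega$. Replace $\cX$ by the finite \'etale cover of Lemma~\ref{lattice}(2). This does not change whether $X_0$ is K\"ahler.

Choose $t_j\in\Omega$ tending to $0$. By Lemma~\ref{iota} and Proposition~\ref{limit}, suitable twisted Albanese maps $\Phi_j$ converge to a twisted Albanese map $\Phi$ of $X_0$. By Propositions~\ref{fields}(1) and~\ref{gt}, the general fibres of $\Phi$ are of general type. Let $\mu:X_0\to V$ be the contraction of Proposition~\ref{model}. If $\mu$ is an isomorphism, $X_0$ is K\"ahler by Lemma~\ref{kahler}.

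Suppose that it is not. Assertion (2) follows from Propositions~\ref{model} and~\ref{large}, and the first inequality of (1) is Proposition~\ref{small}. It remains to prove that $\dim S\ge g=n-\kappa$.

View the maps $\xi_j$ of Proposition~\ref{fields}(2) as sections of $\Hom(W,TM)$ over the compact manifold $M$. We claim that they are uniformly bounded. Otherwise, dividing by their supremum norms and applying Montel's theorem gives a nonzero limit $\xi'$, whose fields $\xi'(w)$ are holomorphic on $\widetilde X_0$ and tangent to the fibres of $\Phi$. On a general fibre $G$ the local system $W$ is trivial, so each $\xi'(w)$ defines a holomorphic vector field on $G$. This field vanishes because $G$ is of general type. Hence $\xi'=0$, a contradiction.

A subsequence of $(\xi_j)$ thus converges to a family of holomorphic vector fields $\xi(w)$ on $\widetilde X_0$ satisfying \eqref{xi}. Lift a neighbourhood of $F$ to $\widetilde X_0$, which is possible by Proposition~\ref{model}. For small $w$, the time-one flow of $\xi(w)$ takes $F$ to a nearby compact connected analytic set of positive dimension. This set lies over a Stein neighbourhood of $\mu(F)$, so it is contracted to a point of $S$.

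By \eqref{xi}, the value of $\sigma$ on this set is $\sigma(F)+\iota(w)$. Since $\iota$ is injective, the image of $S$ in $\cA$ contains a real submanifold of dimension $2g$. Therefore $\dim S\ge g$.
\end{proof}

\subsection{Kodaira dimension at most six}

\begin{proof}[Proof of Theorem~\ref{t1}]
It suffices to treat one family $\cX\to\Delta$ having a good fibre of Kodaira dimension $\kappa\le6$. The set of good fibres is open by Lemma~\ref{lattice}(3). Let $\Omega$ be the connected component containing the given fibre. We show that $\Omega$ is closed in $\Delta$. Take a point of its closure, which we may assume to be $0$.

By Theorem~\ref{t3}, $X_0$ is K\"ahler. Being aspherical, it contains no rational curve. A compact K\"ahler manifold without rational curves has nef canonical bundle, by the theorem of Cao and H\"oring \cite{CH} combined with Ou's characterization of uniruledness \cite{Ou}. So $K_{X_0}$ is nef.

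Its numerical dimension is $\kappa$, since $c_1^\kappa\ne0$ and $c_1^{\kappa+1}=0$ on every fibre. At a very general point of $\Omega$, all the plurigenera take their minimal values on $\Delta$. Semicontinuity therefore gives $\kappa(X_0)\ge\kappa$, so the Kodaira dimension and the numerical dimension of $X_0$ agree.

On a compact K\"ahler manifold, a nef canonical bundle with this property is semiample \cite{Nak87,Fu11}. Thus $X_0$ is good and $0\in\Omega$. Hence $\Omega=\Delta$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c2}]
By Theorem~\ref{t1}, every deformation in the large is aspherical, K\"ahler and of general type. Corollary~\ref{ample}, applied to the constant map, shows that its canonical bundle is ample.
\end{proof}

\begin{thebibliography}{Nak99}

\bibitem[Bea]{Bea} A.~Beauville, \emph{Vari\'et\'es k\"ahl\'eriennes dont la premi\`ere classe de Chern est nulle}, J. Differential Geom. \textbf{18} (1983).

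\bibitem[CCE]{CCE} F.~Campana, B.~Claudon and P.~Eyssidieux, \emph{Repr\'esentations lin\'eaires des groupes k\"ahl\'eriens~: factorisations et conjecture de Shafarevich lin\'eaire}, Compos. Math. \textbf{151} (2015).

\bibitem[CH]{CH} J.~Cao and A.~H\"oring, \emph{Rational curves on compact K\"ahler manifolds}, J. Differential Geom. \textbf{114} (2020).

\bibitem[Cat]{Cat} F.~Catanese, \emph{Deformation in the large of some complex manifolds, I}, Ann. Mat. Pura Appl. \textbf{183} (2004).

\bibitem[DHP]{DHP} O.~Das, C.~Hacon and M.~P\u aun, \emph{On the $4$-dimensional minimal model program for K\"ahler varieties}, Adv. Math. \textbf{443} (2024).

\bibitem[DP]{DP} J.-P.~Demailly and M.~P\u aun, \emph{Numerical characterization of the K\"ahler cone of a compact K\"ahler manifold}, Ann. of Math. \textbf{159} (2004).

\bibitem[Fu11]{Fu11} O.~Fujino, \emph{On Kawamata's theorem}, in Classification of algebraic varieties, EMS, 2011.

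\bibitem[Fu22]{Fu22} O.~Fujino, \emph{Minimal model program for projective morphisms between complex analytic spaces}, arXiv:2201.11315.

\bibitem[Fu26]{Fu26} O.~Fujino, \emph{Rational chain connectedness in the complex analytic setting}, arXiv:2602.19415.

\bibitem[HLX]{HLX} C.~Hacon, Y.~Li and L.~Xie, \emph{Fujiki class $\mathcal C$ varieties and a K\"ahler criterion}, arXiv:2608.20588.

\bibitem[HM]{HM} C.~Hacon and J.~McKernan, \emph{On Shokurov's rational connectedness conjecture}, Duke Math. J. \textbf{138} (2007).

\bibitem[Hir]{Hir} H.~Hironaka, \emph{An example of a non-K\"ahlerian complex-analytic deformation of K\"ahlerian complex structures}, Ann. of Math. \textbf{75} (1962).

\bibitem[Ko93]{Ko93} J.~Koll\'ar, \emph{Shafarevich maps and plurigenera of algebraic varieties}, Invent. Math. \textbf{113} (1993).

\bibitem[Ko96]{Ko96} J.~Koll\'ar, \emph{Rational curves on algebraic varieties}, Springer, 1996.

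\bibitem[Lev]{Lev} M.~Levine, \emph{Pluri-canonical divisors on K\"ahler manifolds}, Invent. Math. \textbf{74} (1983).

\bibitem[Li1]{Li1} M.-L.~Li, \emph{Smooth limits of stable manifolds}, arXiv:2610.23457.

\bibitem[Li2]{Li2} M.-L.~Li, \emph{Smooth limits of compact K\"ahler manifolds with vanishing first Chern class, I}, arXiv:2611.11925.

\bibitem[Li3]{Li3} M.-L.~Li, \emph{Smooth limits of compact K\"ahler manifolds with vanishing first Chern class, II}, arXiv:2611.35598.

\bibitem[LS]{LS} K.~Liu and Y.~Shen, \emph{Families of compact complex manifolds with a K\"ahler fibre}, arXiv:2612.03350.

\bibitem[Mum]{Mum} D.~Mumford, \emph{The topology of normal singularities of an algebraic surface and a criterion for simplicity}, Publ. Math. IH\'ES \textbf{9} (1961).

\bibitem[Nak87]{Nak87} N.~Nakayama, \emph{The lower semi-continuity of the plurigenera of complex varieties}, Adv. Stud. Pure Math. \textbf{10} (1987).

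\bibitem[Nak99]{Nak99} N.~Nakayama, \emph{Compact K\"ahler manifolds whose universal covering spaces are biholomorphic to $\CC^n$}, RIMS preprint, 1999.

\bibitem[OAI]{OAI} OpenAI, \emph{Orbifold and logarithmic Iitaka subadditivity}, and \emph{Log abundance for compact K\"ahler spaces under logarithmic Iitaka subadditivity}, preprints, 2026.

\bibitem[Ou]{Ou} W.~Ou, \emph{A characterization of uniruled compact K\"ahler manifolds}, arXiv:2501.18088.

\bibitem[Sai]{Sai} M.~Saito, \emph{Modules de Hodge polarisables}, Publ. RIMS \textbf{24} (1988).

\bibitem[Sim]{Sim} C.~Simpson, \emph{Higgs bundles and local systems}, Publ. Math. IH\'ES \textbf{75} (1992).

\bibitem[Tak]{Tak} S.~Takayama, \emph{Local simple connectedness of resolutions of log-terminal singularities}, Internat. J. Math. \textbf{14} (2003).

\bibitem[Wis]{Wis} J.~Wi\'sniewski, \emph{On deformation of nef values}, Duke Math. J. \textbf{64} (1991).

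\bibitem[Zuc]{Zuc} S.~Zucker, \emph{Hodge theory with degenerating coefficients: $L_2$ cohomology in the Poincar\'e metric}, Ann. of Math. \textbf{109} (1979).

\end{thebibliography}

\end{document}
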